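\documentclass[11pt]{revtex4}
\usepackage{hyperref}
\usepackage{amsmath}
\usepackage{amsfonts}

\begin{document}
\title{\bf \Large Interacting reducible gauge theories in very special relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study interacting reducible gauge theories in very special relativity (VSR). For any collection of $p$-form fields in $D\geq 4$ dimensions, with or without gravity, we classify the perturbative solutions of the classical Batalin-Vilkovisky (BV) master equation that are $SIM(D-2)$ invariant and nonlocal only along the preferred null direction. It follows that every local Lorentz-invariant theory of such massless fields has a gauge-invariant mass deformation to all orders in the couplings, whether its gauge algebra is closed or open. The masses need not be equal, and a single Kalb-Ramond field in six dimensions can have two. In two-derivative theories no new degree of freedom appears at any order. Examples include the Chapline-Manton and Freedman-Townsend models, the bosonic sector of eleven-dimensional supergravity, and a nonlinear completion of very special linear gravity. The results on interactions are classical and hold order by order at generic momenta.
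\end{abstract}

\maketitle

\section{Introduction}

Special relativity takes the Poincar\'e group as the symmetry of flat spacetime. Departures from it are usually parametrized by constant background tensors \cite{ck}. Cohen and Glashow proposed a milder departure, very special relativity (VSR), which keeps the translations and a subgroup of the Lorentz group that preserves a null direction $n^\mu$ \cite{cg}. The largest such subgroup is $SIM(2)$. It has no new invariant tensors, and Lorentz violation enters through the nonlocal operator $n_\mu/(n\cdot\partial)$.

This operator can give a particle a mass without adding polarizations. It has been used in this way for neutrinos \cite{cg2}, photons \cite{cll} and Yang-Mills fields \cite{ar}, and it can split the masses within a spin multiplet \cite{fgs}. Alfaro and Santoni found a gauge-invariant graviton mass \cite{as}. As far as we know, their theory has been formulated only at the linear level \cite{ass}. Gauging $SIM(2)$ itself is a different problem \cite{gauging}.

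Higher-form fields \cite{kr} have reducible gauge symmetries. Upadhyay introduced the free 2-form and 3-form in VSR, gave their BRST and Batalin-Vilkovisky (BV) formulations, and found a common mass for the gauge field and its ghosts \cite{up}. Later work treated the quantum gauge freedom and the superspace form of these free models \cite{up2}. Maluf and Olmo rewrote the 2-form model with the ordinary gauge symmetry and coupled its field strength to fermions \cite{mo}. Belchior and Maluf added an Abelian $B\wedge F$ term \cite{bm}. In all these models the reducible gauge transformations are independent of the fields. This is no longer so when forms couple to gravity \cite{cjs}, to Yang-Mills fields \cite{cm}, or to themselves as in Ref.~\cite{ft}. The usual prescription, which replaces $\partial_\mu$ by the wiggle operator, then fails because that operator does not obey the Leibniz rule.

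In this paper we solve the interacting problem for all ranks and dimensions. We first find all free VSR actions. They include masses that the wiggle prescription misses, while the ghost mass turns out to be a gauge parameter. Our main result is a normal form for every interacting solution of the classical master equation. From it we obtain a mass deformation of any Lorentz-invariant theory of massless forms and gravity, to all orders. For two-derivative theories we then show that the deformation leaves the light-front phase space unchanged.

Several of our tools are known. Contractible pairs are standard in BRST cohomology \cite{bbh}. Barnich and Henneaux showed that interactions are unobstructed when arbitrary nonlocality is allowed \cite{bh}, and the splitting of a BV action into a reduced and a contractible part is familiar from homotopy algebra \cite{kaj}. Light-cone actions have been derived from BRST actions in Refs.~\cite{lc}, and gauge-invariant dressed fields are studied in Refs.~\cite{dress}. What VSR requires, and what we prove, is that the splitting can be made $SIM(D-2)$ covariant while inverting nothing but $n\cdot\partial$.

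The paper is arranged as follows. Section II treats Abelian $p$-forms, their gauges and their BV action. Section III adds gravity and interactions, proves the main result and gives examples. The last section contains a summary and open problems.

\section{Abelian $p$-form fields in VSR}

We take $D\geq4$, $ds^2=2dx^+dx^-+dx^idx^i$ and $n\cdot\partial=\partial_-$. The group $SIM(D-2)$ is generated by the transverse rotations $SO(D-2)$, the boost $k_\pm\to e^{\pm\chi}k_\pm$, and the null rotations
\begin{equation}
k_-\to k_-,\qquad k_i\to k_i+\beta_ik_-,\qquad k_+\to k_+-\beta_ik_i-\tfrac12\beta^2k_- .\label{null}
\end{equation}

By a \emph{VSR functional} we mean a real formal power series in the fields, starting at quadratic order or higher, with two properties.
\begin{enumerate}
\item It is invariant under translations and under $SIM(D-2)$.
\item Its $N$-point kernel, defined for $k_1+\dots+k_N=0$, is a polynomial in the momenta divided by a product of factors $n\cdot k_R$. Here $k_R=\sum_{r\in R}k_r$, and $R$ runs over nonempty proper subsets of the legs.
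\end{enumerate}
These are the denominators that arise when inverse powers of $n\cdot\partial$, or of its gauge-covariant version, are expanded in the fields. Field redefinitions are taken to be covariant, with kernels of the same kind. Joining two kernels along one leg gives a kernel of the same kind, by momentum conservation. The class is therefore closed under such redefinitions and under the antibracket. Our equations are identities between kernels, so they need no prescription at $n\cdot k_R=0$.

We call a tensor \emph{horizontal} if all its components with a lower index $-$ vanish, and we denote its purely transverse components by a bar. By (\ref{null}), the boost and the null rotations act on the barred components of a horizontal tensor only through their argument. The contraction of two horizontal tensors involves only their barred components.

Let $A$ be a $p$-form, $0\leq p\leq D-2$, with gauge transformation $\delta A=d\Lambda$. We write $A\cdot A=|A|^2=A_{\mu_1\dots\mu_p}A^{\mu_1\dots\mu_p}/p!$. Contraction of the first index with $n$ is denoted by $\iota_n$, and the divergence by $\partial\cdot A$. The operator
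\begin{equation}
K=\frac{\iota_n}{n\cdot\partial},\qquad dK+Kd=1,\qquad K^2=0,\label{K}
\end{equation}
is unchanged by a rescaling of $n$, so it commutes with $SIM(D-2)$. We define
\begin{equation}
a=KdA=A-dKA,\qquad b=\overline{a},\qquad w=\overline{\partial\cdot a}.\label{abw}
\end{equation}
The form $a$ is gauge invariant, and both $a$ and $\partial\cdot a$ are horizontal. The transverse forms $b$ and $w$ are unconstrained. They determine $a$, since $a_{+i\dots}=\partial_-^{-1}(w_{i\dots}-\partial_jb_{ji\dots})$. Using $dA=da$ and integrating by parts, we find
\begin{equation}
-\frac12\int|dA|^2=\frac12\int\left(a\cdot\square a+|\partial\cdot a|^2\right)
=\frac12\int\left(b\cdot\square b+|w|^2\right).\label{max}
\end{equation}

The models of Ref.~\cite{up} use the wiggle operator $\tilde\partial_\mu=\partial_\mu-\frac12m^2n_\mu/(n\cdot\partial)$ and a potential $\tilde A$ with $\delta\tilde A=\tilde d\tilde\Lambda$. Write $\tilde d=d-\rho$, where $\rho=\frac12m^2(n\cdot\partial)^{-1}n\wedge$. The operator $\rho$ squares to zero and anticommutes with $d$ and $K$. Hence $U=1+\rho K$ has inverse $1-\rho K$, and
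\begin{equation}
U\tilde d=d-\rho+\rho Kd=d-\rho\,dK=dU .
\end{equation}
Thus $A=U\tilde A$ has the ordinary gauge symmetry, as was known for $p=1,2$ \cite{mo}. Since $U$ fixes horizontal forms, $\tilde A=a+\tilde dKA$. Repeating (\ref{max}) with $\tilde\partial^2=\square-m^2$ and $\tilde\partial\cdot a=\partial\cdot a$ gives
\begin{equation}
-\frac12\int|\tilde d\tilde A|^2=\frac12\int\left[b\cdot(\square-m^2)b+|w|^2\right].\label{wig}
\end{equation}
We may therefore use the ordinary gauge transformation from now on. We allow any finite collection of forms, and collect all their transverse variables in $b$ and $w$.

\medskip\noindent{\bf Result 1.} {\it The VSR functionals invariant under $\delta A=d\Lambda$ are exactly the functionals of $(b,w)$ whose kernels can be written as $SO(D-2)$-covariant polynomials in
\begin{equation}
k_r^2\qquad\mbox{and}\qquad q_{ri}=k_{ri}-\frac{k_{r-}}{k_{N-}}k_{Ni}.
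\end{equation}
The coefficients are rational functions of degree zero in the $k_{r-}$, with the allowed denominators.}
\medskip

To see this, note that $A$ and $a$ differ by a gauge transformation, so an invariant functional depends only on $(b,w)$. In these variables each component of a kernel must be invariant under the boost and the null rotations. The null rotation with $\beta_i=-k_{Ni}/k_{N-}$ fixes $k_{r-}$ and $k_r^2$. It sends $k_{ri}$ to $q_{ri}$ and $k_{r+}$ to $(k_r^2-q_r^2)/2k_{r-}$. The kernel is thus a polynomial in $k_r^2$ and $q_r$ with coefficients depending on the $k_{r-}$. The boost fixes $k_r^2$ and $q_r$ and rescales the $k_{r-}$, which selects degree zero. Conversely, $k_r^2$, $q_r$ and the ratios of the $k_{r-}$ are invariant under both kinds of transformation. The $q_r$ are the usual variables of light-front vertices \cite{met}.

For $N=2$ the $q_r$ vanish, $k_1^2=k_2^2$, and functions of degree zero are constant. The general free kinetic operator on $(b,w)$ is therefore a polynomial in $\square$ whose coefficients are constant, symmetric, $SO(D-2)$-invariant matrices. As functions of $A$, the fields $b$ and $w$ have degrees zero and one in the momentum. The only quadratic terms of degree less than two are then constant $bb$ and $wb$ terms, and we obtain the following.

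\medskip\noindent{\bf Result 2.} {\it The most general free gauge-invariant VSR action that differs from the massless one by terms of lower degree in the momentum is
\begin{equation}
I_2[a]=\frac12\int\left[b\cdot(\square-M)b+|w|^2+2w\cdot\mu b\right],\label{free}
\end{equation}
where $M=M^T$ and $\mu$ are constant maps that commute with $SO(D-2)$. Its equations of motion are
\begin{equation}
w=-\mu b,\qquad(\square-M-\mu^T\mu)\,b=0 .
\end{equation}
Each $p$-form contributes $\binom{D-2}{p}$ polarizations, all with kinetic terms of the standard sign.}
\medskip

The wiggle action (\ref{wig}) is the case $M=m^2$, $\mu=0$. In general $M$ mixes forms of equal rank, and it mixes ranks $p$ and $D-2-p$ through the transverse Hodge operator $\star$. If $D=2p+2$ with $p$ even, then $\star$ is symmetric and $\star^2=1$. A single form then admits
\begin{equation}
M=\tfrac12m_+^2(1+\star)+\tfrac12m_-^2(1-\star).
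\end{equation}
For instance, the six polarizations of a Kalb-Ramond field in $D=6$ form two triplets with independent masses.

\subsection{Different gauges}

The light-cone gauge $\iota_nA=0$ sets $A=a$. Lorenz-type gauges are defined by $\delta_\lambda A=0$, and by the same condition on the ghosts, where $\delta_\lambda A=\partial\cdot A-\lambda KA$. From (\ref{K}),
\begin{equation}
\delta_\lambda^2=0,\qquad \delta_\lambda d+d\,\delta_\lambda=\square-\lambda .
\end{equation}
At each stage of reducibility the Faddeev-Popov operator is $\delta_\lambda d$ restricted to the kernel of $\delta_\lambda$, and this equals $\square-\lambda$. The squared ghost mass is thus the arbitrary gauge parameter $\lambda$. The identity $\delta_{m^2}U\tilde A=U(\tilde\partial\cdot\tilde A)$ shows that the gauge $\tilde\partial\cdot\tilde A=0$ is the choice $\lambda=m^2$. This explains the common mass found in Ref.~\cite{up}.

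The nonlocality, on the other hand, is physical. A conserved current $j$ couples through
\begin{equation}
\int A\cdot j=\int a\cdot(Kdj+dKj)=\int\left(b\cdot\overline{Kdj}-w\cdot\overline{Kj}\right).
\end{equation}
In momentum space, conservation gives $|Kdj|^2=|j-dKj|^2=|j|^2+k^2|Kj|^2$, where $|j|^2=j^*\cdot j$. Adding this coupling to (\ref{wig}) and eliminating $b$ and $w$, we obtain the gauge-independent exchange term
\begin{equation}
\frac12\int\frac{d^Dk}{(2\pi)^D}\,\frac{1}{k^2+m^2}\left[|j|^2-m^2\frac{|\iota_nj|^2}{(n\cdot k)^2}\right].\label{ex}
\end{equation}

\subsection{Batalin-Vilkovisky formulation}

The minimal set of fields $\Phi$ \cite{bv} contains, for each $p$-form, the potential $C_p=A$ and the ghost $l$-forms $C_l$, $0\leq l<p$, of ghost number $p-l$. The free BRST transformation is $\gamma C_l=dC_{l-1}$, with $\gamma C_0=0$. For $0\leq l<p$ we introduce the horizontal $l$-forms
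\begin{equation}
u_l=KC_{l+1},\qquad v_l=KdC_l .
\end{equation}
By (\ref{K}), the change of variables from $\Phi$ to $(a,u,v)$ is invertible. Its inverse is $A=a+du_{p-1}$ and $C_l=v_l+du_{l-1}$, with $u_{-1}=0$. In the new variables
\begin{equation}
\gamma a=0,\qquad\gamma u=v,\qquad\gamma v=0 .\label{split}
\end{equation}
We transform the antifields by the inverse transpose, which preserves the antibracket
\begin{equation}
(F,G)=\int\left(\frac{\delta_rF}{\delta\Phi}\frac{\delta_lG}{\delta\Phi^*}-\frac{\delta_rF}{\delta\Phi^*}\frac{\delta_lG}{\delta\Phi}\right).
\end{equation}
The ghost numbers satisfy
\begin{equation}
\begin{array}{lll}
{\rm gh}\,a=0,\qquad&{\rm gh}\,u\geq0,\qquad&{\rm gh}\,v\geq1,\\
{\rm gh}\,a^*=-1,\qquad&{\rm gh}\,u^*\leq-1,\qquad&{\rm gh}\,v^*\leq-2 .
\end{array}\label{gh}
\end{equation}
For any quadratic VSR functional $I_2[a]$, the free BV action is
\begin{equation}
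S_2=I_2[a]-\int(\gamma\Phi)\,\Phi^*=I_2[a]-\int v\,u^* .\label{S2}
\end{equation}
No variable occurs in it together with its conjugate. Hence $(S_2,S_2)=0$ and the BV Laplacian annihilates $S_2$, so the quantum master equation holds for every rank.

\section{Interacting $p$-form fields and gravity in VSR}

To include gravity we need the analogue of (\ref{split}) for a symmetric tensor with $\gamma h_{\mu\nu}=\partial_\mu\xi_\nu+\partial_\nu\xi_\mu$. We set $v_\mu=\xi_\mu$ and
\begin{equation}
u_\mu=\frac{n^\nu h_{\nu\mu}}{n\cdot\partial}-\frac12\,\partial_\mu\frac{n^\nu n^\rho h_{\nu\rho}}{(n\cdot\partial)^2},\qquad
a_{\mu\nu}=(Ph)_{\mu\nu}\equiv h_{\mu\nu}-\partial_\mu u_\nu-\partial_\nu u_\mu .\label{ugrav}
\end{equation}
Direct substitution shows that $a_{\mu\nu}$ is horizontal and that (\ref{split}) and (\ref{gh}) hold. Let $b_{ij}$ be the traceless part of $a_{ij}$ and $t$ its trace, and put
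\begin{eqnarray}
w_i&=&\partial^\mu a_{\mu i}=\partial_-a_{+i}+\partial_ja_{ji},\nonumber\\
z&=&\partial^\mu\partial^\nu a_{\mu\nu}=\partial_-^2a_{++}+2\partial_-\partial_ia_{+i}+\partial_i\partial_ja_{ij}.\label{wz}
\end{eqnarray}
The variables $(b,t,w,z)$ determine $a_{\mu\nu}$, and Result 1 extends to them with the same proof. The linearized Einstein action becomes
\begin{eqnarray}
&&\int\left[\tfrac12a_{\mu\nu}\square a^{\mu\nu}+\partial^\mu a_{\mu\nu}\partial_\rho a^{\rho\nu}+t\,\partial^\mu\partial^\nu a_{\mu\nu}-\tfrac12t\square t\right]\nonumber\\
&&\qquad=\int\left[\tfrac12b_{ij}\square b_{ij}+w_iw_i+tz-\tfrac{D-3}{2(D-2)}\,t\square t\right].\label{fp}
\end{eqnarray}
From now on $a,u,v$ refer to any finite collection of forms, possibly together with a graviton.

\subsection{Batalin-Vilkovisky formulation}

By a \emph{VSR gauge theory} we mean a VSR functional $S=S_2+S_3+\dots$ of ghost number zero that satisfies $(S,S)=0$ and has $S_2$ of the form (\ref{S2}). Here $S_N$ has degree $N$ in the fields and antifields. The part of $S$ without antifields is the classical action $S_{\rm cl}$. Any dependence on the antifields is allowed, so open algebras and on-shell reducibility are included. The minimal BV action of a local Poincar\'e-invariant theory of massless forms and gravity, expanded about flat space, is a special case. Canonical transformations and redefinitions below are understood to equal the identity at linear order.

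\medskip\noindent{\bf Result 3.} {\it For every VSR gauge theory there is a canonical transformation $T$, generated by VSR functionals, such that
\begin{equation}
TS=I[a]-\int v\,u^*,\qquad I[a]=S_{\rm cl}\big|_{u=0}.\label{nf}
\end{equation}
Conversely, the right-hand side is a VSR gauge theory for every VSR functional $I[a]$. Two theories are canonically equivalent if and only if their functionals $I$ differ by a redefinition of $a$.}
\medskip

Since Result 1 lists all functionals $I[a]$, this classifies the theories. The proof has four steps.

\emph{The homotopy.} The differential $s=(S_2,\cdot\,)$ acts by $su=v$, $sv^*=\pm u^*$ and $sa^*=\delta I_2/\delta a$, and it annihilates $a$, $v$ and $u^*$. Define an odd derivation $\sigma$ by $\sigma v=u$ and $\sigma(sv^*)=v^*$, with $\sigma=0$ on $a,a^*,u,v^*$. On each variable, and therefore on every functional,
\begin{equation}
s\sigma+\sigma s=\nu,\label{hom}
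\end{equation}
where $\nu$ counts the factors $u,v,u^*,v^*$ and commutes with $s$. Each $u$ carries the same representation of $SIM(D-2)$ as its partner $v$, and $\sigma$ contains no momenta. Hence $\sigma$ maps VSR functionals to VSR functionals.

\emph{The induction.} Let $N\geq3$, and suppose that $S_3,\dots,S_{N-1}$ depend on $a$ alone. Their mutual antibrackets vanish, so the master equation at degree $N$ reads $sS_N=0$. Let $I_N$ be the part of $S_N$ with $\nu=0$. It contains only $a$ and $a^*$ and has ghost number zero. It therefore depends on $a$ alone, and $sI_N=0$. By (\ref{hom}),
\begin{equation}
S_N=I_N+sX_N,\qquad X_N=\sigma\nu^{-1}(S_N-I_N).\label{X}
\end{equation}
The VSR functional $X_N$ is odd and has ghost number $-1$. The canonical transformation $T_N=\exp(X_N,\cdot\,)$ leaves the terms of degree less than $N$ unchanged, and it adds $(X_N,S_2)=-sX_N$ at degree $N$. Thus $T_NS$ satisfies the induction hypothesis at the next degree. The product $T=\cdots T_5T_4T_3$ and its inverse have finitely many terms at each degree. They bring $S$ to the form (\ref{nf}), with $I=\sum_N I_N$.

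\emph{The identification of $I$.} We claim that $(X_N,F)$ has no term with $\nu=0$ whenever ${\rm gh}\,F=0$. Every monomial of $X_N$ contains a factor $u$ or $v^*$, because $X_N$ lies in the image of $\sigma$. To reach $\nu=0$, this factor must be the contracted one, and all uncontracted factors must be $a$ or $a^*$. If the factor is $v^*$, the monomial of $X_N$ has ghost number at most $-2$ by (\ref{gh}), which is impossible. If it is $u$, the monomial of $F$ has the form $u^*f(a,a^*)$ and has negative ghost number, which is also impossible. Hence $T$ preserves the $\nu=0$ part of every functional of ghost number zero. For $S$, that part is $S_{\rm cl}|_{u=0}$.

\emph{Converse and equivalence.} The right-hand side of (\ref{nf}) contains no conjugate pair, so it solves the master equation for any $I$. A redefinition of $a$ extends to a canonical transformation of $(a,a^*)$ that leaves $\int vu^*$ unchanged. In the other direction, let a canonical transformation $T'$ map the normal form with $I$ to the one with $I'$. Set every variable except $a$ to zero. Then $T'v$ vanishes, because it has positive ghost number. What remains is $I'[a]=I[T'a]$, with $T'a=a+O(a^2)$. This completes the proof.

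We now replace $I$ by $I+V$ in (\ref{nf}) and transform back.

\medskip\noindent{\bf Result 4.} {\it Let $S$ be a VSR gauge theory, for instance a local Lorentz-invariant one, and let $V[a]$ be any VSR functional. Then
\begin{equation}
S_V=S+T^{-1}V\label{SV}
\end{equation}
solves the master equation to all orders, with the same fields and ghosts as $S$. In particular, $V=-\frac12\int b\cdot Mb$ introduces any mass matrix that commutes with $SO(D-2)$, and $S_V-S$ is exactly linear in $M$.

If $S$ is at most linear in the antifields, the gauge transformations, their algebra and their reducibility relations are unchanged. In that case $S_V=S+V[\hat a]$, with the gauge-invariant field
\begin{equation}
\hat a=\sum_{r\geq0}\left(-\nu^{-1}\sigma Q'\right)^ra,\label{dress}
\end{equation}
where $Q=\gamma+Q'$ is the full BRST transformation of the fields.}
\medskip

The first part holds because $TS_V$ has the form (\ref{nf}). For the second part, note that $\sigma$ preserves the number of antifields and annihilates functionals of the classical fields. By (\ref{X}) and induction, each $X_N$ is then exactly linear in the antifields, and $T$ preserves their number. So $\hat a=T^{-1}a$ has no antifields and has ghost number zero, which means that it depends on the classical fields only. The added term $T^{-1}V=V[\hat a]$ therefore leaves the antifield terms of $S$ intact. Moreover, $Q\hat a=(S,\hat a)=T^{-1}(TS,a)=0$.

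Any $Q$-invariant functional $F$ of the classical fields obeys $\nu F=\sigma\gamma F=-\sigma Q'F$ by (\ref{hom}). Hence
\begin{equation}
F=F\big|_{u=0}-\nu^{-1}\sigma Q'F .\label{rec}
\end{equation}
Since $Q'$ raises the degree, this fixes $F$ uniquely from its value in the light-cone gauge $u=0$. The third step of the preceding proof gives $\hat a|_{u=0}=a$, and iterating (\ref{rec}) yields (\ref{dress}).

The same argument shows that interactions in VSR are never obstructed. Any cubic term with $sS_3=0$ is the cubic term of the exact solution $T_3^{-1}(S_2+I_3)$. This is in contrast with local $p$-form theories, where consistency at the next order imposes conditions such as the Jacobi identity \cite{hk}.

\subsection{Light-cone gauge}

A nonlinear mass term can introduce a mode that is absent from the free theory, as Boulware and Deser found for gravity \cite{bd}. The master equation does not exclude this, so we examine it separately. Let $\varphi=\overline a$ denote all purely transverse components, that is, the fields $b$ and, if gravity is present, $t$.

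\medskip\noindent{\bf Result 5.} {\it Let $S_{\rm cl}$ be local and Poincar\'e invariant, with at most two derivatives in each term. Let its quadratic part be a sum of the actions (\ref{max}) and, if gravity is present, (\ref{fp}). Take $V=\int{\cal V}(\varphi)$, where ${\cal V}$ is $SO(D-2)$ invariant and contains no derivatives. Then, to all orders, $S_V$ reduces on eliminating its auxiliary fields to
\begin{equation}
\int\Big(\Theta[b]\cdot\partial_+b-{\cal H}_0[b]+{\cal V}(b,t[b])\Big).\label{red}
\end{equation}
Here $\Theta$, ${\cal H}_0$ and $t[b]=O(b^2)$ contain no $\partial_+$ and are those of the undeformed theory.}
\medskip

By Result 3 it suffices to study $I+V$, where $I$ is $S_{\rm cl}$ evaluated on horizontal fields. By boost invariance, we may write its Lagrangian using only monomials with equally many lower indices $+$ and $-$. A lower index $-$ can occur only on a derivative, so there are three cases.
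\begin{enumerate}
\item With no $\partial_-$, the monomial contains only $\varphi$ and transverse derivatives.
\item With one $\partial_-$, there is exactly one index $+$. It sits either on a derivative, in which case all the fields are $\varphi$, or on one field.
\item With two $\partial_-$, there is no further derivative, and both indices $+$ sit on fields.
\end{enumerate}
Let $e$ denote the components of $a$ with exactly one index $+$. We then have
\begin{equation}
I=\int\Big[\theta(\varphi)\cdot\partial_+\varphi-{\cal U}(\varphi)+e\cdot{\cal J}(\varphi)+\tfrac12e\cdot{\cal D}(\varphi)e+a_{++}\,{\cal C}(\varphi)\Big],
\end{equation}
where $\theta,{\cal U},{\cal J},{\cal D},{\cal C}$ contain no $\partial_+$. From (\ref{max}), (\ref{wz}) and (\ref{fp}), the operator ${\cal D}$ begins with $-\partial_-^2$ times a positive constant matrix, and ${\cal C}=\partial_-^2t+O(\varphi^2)$.

The equation of $e$ is solved iteratively by $e=-{\cal D}^{-1}{\cal J}$. The equation of $a_{++}$ is ${\cal C}=0$, and it is solved iteratively by $t=t[b]$. Both iterations invert only $\partial_-$. Neither involves ${\cal V}$, which contains no $e$ and no $a_{++}$. The equation of $t$ then determines $a_{++}$, because $\delta{\cal C}/\delta t=\partial_-^2+O(\varphi)$ is invertible in the same way. For pure gravity with ${\cal V}=0$, this is a version of the usual light-cone reduction \cite{ss}.

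Substituting these solutions gives (\ref{red}) with ${\cal H}_0={\cal U}+\frac12{\cal J}\cdot{\cal D}^{-1}{\cal J}$, since $\partial_+t[b]$ is linear in $\partial_+b$. Finally, $\Theta=-\partial_-b+O(b^2)$, so the associated symplectic form is invertible as a power series. The massive and massless theories thus have the same light-front phase space and differ only in the Hamiltonian. In particular, no Boulware-Deser mode appears at any order.

The tree amplitudes are also easy to control. For $V=-\frac12\int b\cdot Mb$, the vertices of $I+V$ are those of the massless theory. Only the propagator of $b$ changes, from $1/k^2$ to $(k^2+M)^{-1}$. For $M\geq0$ it has neither tachyons nor negative residues, and at generic momenta the amplitudes tend to the massless ones as $M\to0$.

Now let the energy $E$ grow at fixed generic angles, so that all $n\cdot k_R\sim E$ and all internal $k^2\sim E^2$. The massless propagator of $a$ is homogeneous of degree $-2$, and $a$ depends on $b$ with degree zero. The massive propagator is therefore also $O(E^{-2})$, and the external polarizations are $O(1)$. Each vertex is $O(E^2)$, and a tree has one more vertex than it has propagators. Every tree diagram is thus $O(E^2)$, with no inverse power of a mass. By comparison, four-point amplitudes in ghost-free Lorentz-invariant massive gravity grow like $E^6/m^4$ \cite{drgt}.

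\subsection{Examples}

\emph{Chapline-Manton model} \cite{cm}. Here a Yang-Mills field $A$ and a 2-form $B$ have
\begin{eqnarray}
H&=&dB+\alpha\,\omega(A),\qquad\omega(A)={\rm tr}\left(A\,dA+\tfrac23A^3\right),\nonumber\\
\delta A&=&d\epsilon+[A,\epsilon],\qquad\delta B=d\Lambda-\alpha\,{\rm tr}(\epsilon\,dA).
\end{eqnarray}
The action $S_{\rm CM}$ is the Yang-Mills action plus $-\frac12\int|H|^2$. Let $W=1+O(A)$ be the null Wilson line, defined as the unique series solution of $(\partial_-+A_-)W=0$. Uniqueness implies $\delta W=-\epsilon W$. Therefore
\begin{equation}
\hat A=W^{-1}(d+A)W,\qquad\hat B=K\big(H-\alpha\,\omega(\hat A)\big)
\end{equation}
are gauge invariant. They equal $A$ and $B$ in the light-cone gauge, so by (\ref{rec}) they sum the series (\ref{dress}). We obtain a massive, non-Abelian, reducible theory in closed form,
\begin{equation}
S_{\rm CM}-\frac12\int\left(M_{rs}\,\hat A^r\cdot\hat A^s+m_B^2\,|\hat B|^2\right).
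\end{equation}
For $M_{rs}=m^2\delta_{rs}$ the vector term is the mass term of Ref.~\cite{ar}, written for the ordinary gauge potential. A matrix $M_{rs}$ that is not invariant under the gauge group preserves the master equation, but it breaks the rigid symmetry acting on $\hat A$.

\emph{Freedman-Townsend model} \cite{ft}. After its auxiliary vector is eliminated, this theory of non-Abelian 2-forms in $D=4$ has a local action with two derivatives in every term. Its BV action is not linear in the antifields, so we use the general formula (\ref{SV}). This gives the 2-forms an arbitrary symmetric mass matrix. By Result 5, each of them keeps a single polarization.

\emph{Gravity and the 3-form.} Put $g=\eta+\kappa h$, so that $\delta h={\cal L}_\xi(\eta+\kappa h)$ and $\delta A=d\Lambda+\kappa{\cal L}_\xi A$. The bosonic sector of eleven-dimensional supergravity \cite{cjs}, with Chern-Simons coefficient $c$, has the deformation
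\begin{eqnarray}
&&\int d^{11}x\sqrt{-g}\left(\frac{2}{\kappa^2}R-\frac12|dA|_g^2\right)+c\int A\wedge dA\wedge dA\nonumber\\
&&\qquad-\frac12\int d^{11}x\left[m_g^2\left(\hat h_{\mu\nu}\hat h^{\mu\nu}-(\hat h^\mu{}_\mu)^2\right)+m_A^2|\hat A|^2\right].\label{sugra}
\end{eqnarray}
Indices in the second line are raised with $\eta$, and the hatted fields are given to all orders by (\ref{dress}). Up to cubic terms, and with the vector $u$ of (\ref{ugrav}),
\begin{equation}
\hat h=Ph-\frac\kappa2P{\cal L}_u(h+Ph),\qquad\hat A=KdA-\kappa\,Kd{\cal L}_uA .
\end{equation}
These expressions can be checked directly. They have the required values at $u=0$. At lowest order $\delta u=\xi$, and $h-Ph={\cal L}_u\eta$. The variation of $\hat h$ at order $\kappa$ is therefore
\begin{equation}
\kappa P\left[{\cal L}_\xi h-\tfrac12{\cal L}_\xi(h+Ph)-\tfrac12{\cal L}_u{\cal L}_\xi\eta\right]=\frac\kappa2P{\cal L}_{[\xi,u]}\eta=0 .
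\end{equation}
In the variation of $\hat A$ the two terms $\pm\kappa Kd{\cal L}_\xi A$ cancel, and $\Lambda$ drops out because $d$ commutes with ${\cal L}_u$.

By Result 5, the action (\ref{sugra}) propagates exactly $44$ modes of mass $m_g$ and $84$ modes of mass $m_A$. The same action in $D=4$, without the 3-form, is a nonlinear completion of very special linear gravity with two polarizations. Indeed, the action of Ref.~\cite{as} is gauge invariant and takes the massive Fierz-Pauli form when $n^\mu h_{\mu\nu}=0$. Our quadratic action has the same two properties, and they determine it uniquely.

\section{Conclusion}

We have classified the perturbative VSR gauge theories of $p$-forms and gravity in every dimension $D\geq4$. Up to a canonical transformation, each is specified by its light-cone action, and every VSR functional occurs as such an action. The free models of Ref.~\cite{up} are the cases $p=2,3$ with $M=m^2$ and no vertices. Every local Lorentz-invariant theory of these massless fields can be given any rotation-invariant mass matrix, to all orders in its couplings. With two derivatives, the deformation preserves the phase space, and tree amplitudes at generic angles grow no faster than $E^2$. Equal masses are thus a property of the wiggle prescription and are not required by VSR. The mechanism still differs from that of Higgs, since it supplies no longitudinal states.

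Our results have two limits. First, they are statements about formal power series away from $n\cdot k_R=0$. They do not cover convergence, or modes and gauge parameters independent of $x^-$, and Eq.~(\ref{ex}) shows that the singularity at $n\cdot k=0$ is present in gauge-invariant quantities. Second, for interacting theories we have solved only the classical master equation. Loop integrals require a prescription for this singularity, and we make no claim about anomalies or renormalizability. It would be interesting to find a regularization compatible with the normal form (\ref{nf}), and to extend the counting of modes to the gravitino.

\end{document}
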